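\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\hat{h}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\balpha}{\boldsymbol{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\calclayout

\begin{document}

\title[Integral points on the congruent number curve]{Fewer integral points on the congruent number curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

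\begin{abstract}
We show that for squarefree $D$ the curve $y^2=x^3-D^2x$ has $\ll(1.618)^r$ integral points, where $r$ is its rank. The previous base, due to Chan, was $3.8$. The base $1.618$ also holds for the quadratic twists of any elliptic curve over $\Q$, and for all minimal equations with integral $j$-invariant. Along the way we prove that on any minimal equation the canonical heights of the large integral points lie in $\ll(r+2)^2\log(r+2)$ dyadic intervals.
\end{abstract}

\maketitle

\section{Introduction}
Let $D$ be a squarefree positive integer, and write $\E_D(\Z)$ for the set of integer solutions of
\[\E_D:y^2=x^3-D^2x.\]
This set is finite by Siegel's theorem. A conjecture of Lang predicts that on a minimal equation the number of integral points is controlled by the rank alone. Bounds exponential in the rank were obtained by Silverman~\cite{Sil87} when the $j$-invariant is integral, and by Hindry and Silverman~\cite{HS} when the Szpiro ratio is bounded. Using spherical codes, Helfgott and Venkatesh~\cite{HV} reached the base $1.33$, but for $\E_D$ their bound carries an extra factor $C^{\omega(D)}(\log D)^2$, where $\omega$ counts distinct prime factors. Chan~\cite[Theorem~1.1]{Chan} proved
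\begin{equation}\label{eq:chan}
\#\E_D(\Z)\ll(3.8)^{\rank\E_D(\Q)},
\end{equation}
and Choi~\cite{Choi} obtained the base $4$ for the quadratic twists of any fixed curve. There has been much progress on averages over $D$ \cite{Chan2,BC,Choi2}, but we know of no improvement of~\eqref{eq:chan}.

\begin{theorem}\label{thm:main}
With an absolute implied constant,
\[\#\E_D(\Z)\ll(1.618)^{\rank\E_D(\Q)}.\]
\end{theorem}

Chan treats the $2^{r+2}$ cosets of $2\E_D(\Q)$ one at a time, where $r$ is the rank, so her method cannot give a base below $2$. For large $D$, her bound for a single coset is $30+(1.89)^{r+19r^{1/3}}$. This base can be lowered too.

\begin{theorem}\label{thm:coset}
Each coset of $2\E_D(\Q)$ contains $\ll(1.321)^{\rank\E_D(\Q)}$ integral points.
\end{theorem}

Theorem~\ref{thm:main} is a special case of a result on general curves. Let $E/\Q$ be an elliptic curve of rank $r$ and conductor $N_E$, given by a global minimal equation with invariants $c_4,c_6,\Delta$. Let $S$ be a set of $s$ places of $\Q$ containing $\infty$, and let $E(\Z_S)$ be the set of $S$-integral points of this equation.

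\begin{theorem}\label{thm:general}
There is an absolute constant $C$, and for each $\sigma\geq1$ a constant $C_\sigma$, with the following properties.
\begin{enumerate}
\item If $S$ contains every prime $p$ of split multiplicative reduction with $p^3\mid\Delta$, then $\#E(\Z_S)\leq C^s(1.618)^r$.
\item If $S$ contains every prime $p$ with $p^2\mid\Delta$, then $\#E(\Z_S)\leq C^s(1.321)^r$.
\item If $|\Delta|\leq N_E^{\sigma}$, then $\#E(\Z_S)\leq C_\sigma^s\big(0.935\sqrt{1+\sigma}\big)^r$.
\end{enumerate}
\end{theorem}

Part (2) removes the factor $(\log|\Delta|)^2$ from~\cite[Corollary~3.11]{HV}. Over $\Q$ it also lowers the base $2$ in the bound of Alp\"oge and Ho~\cite{AH}. Part (3) should be compared with the bound $C^{s+(1+r)\sigma}$ of~\cite[Theorem~0.7]{HS}. Amoyal~\cite{Amoyal} has recently treated several families under conditions at the split multiplicative primes, with an unspecified base.

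The next result is what frees us from counting coset by coset. It needs no hypothesis on the reduction of $E$. Put $h_E\coloneqq\log\max\{|c_4|^3,c_6^2\}$, let $\h$ be the canonical height, and call an interval $[X,2X]$ \emph{dyadic}.

\begin{theorem}\label{thm:scales}
The numbers $h_E+\h(P)$, for $P\in E(\Z_S)$, are covered by at most $C^s(r+2)^2\log(r+2)$ dyadic intervals, where $C$ is absolute.
\end{theorem}

One would most like to show that $\#\E_D(\Z)$ is bounded independently of $D$. We do not prove this unconditionally, nor do we obtain a bound subexponential in the rank. In Section~\ref{sec:vojta} we record that boundedness follows from the $abc$ conjecture and one case of Vojta's conjecture. A proof of Vojta's conjecture was announced in December 2026 (see~\cite[\S1.4]{Turcas}). The four theorems above are independent of that announcement.

By Theorem~\ref{thm:scales}, it is enough to count points of comparable height. The base arises as follows. A non-torsion integral point of $\E_D$ with $|x|\ll D$ and $\gcd(x,D)=D^{1-q}$ has canonical height $q\log D+O(1)$. Each odd prime $p\mid D$ contributes at least $\log p$ to $\h(P-Q)$ whenever $P$ and $Q$ reduce to the same one of the four components at $p$. In~\cite{HV} the points are sorted at every bad prime, which costs $C^{\omega(D)}$. Without sorting, the total contribution is still at least $(q^2+\frac13(1-q)^2)\log D-O(1)$ on average over pairs, and
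\[q\leq\tfrac32\left(q^2+\tfrac13(1-q)^2\right).\]
An average repulsion is not enough for a packing bound. Here, however, the deviation from the average is essentially a positive semidefinite matrix, and the method of Kabatiansky and Levenshtein~\cite{KL} tolerates such a term. This gives the base $1.3208\ldots\times\sqrt{3/2}<1.618$. The use of Fourier positivity of local heights goes back at least to~\cite{HS}.

For Theorem~\ref{thm:scales} we write $P=3Q+R$, as Alp\"oge does in~\cite{Alpoge}, so that $x(Q)$ approximates $x(\frac13R)$ with exponent near $\frac92$. The exponentially many targets all lie in one number field of degree $\ll9^r$. We apply Roth's method to all of them at once, allowing the target to move as in~\cite{BvdP,Vojta}. The number of variables required is logarithmic in the degree, and so it is linear in $r$.

\section{Applications to other equations}

\begin{theorem}\label{thm:twists}
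In each case let $r$ be the rank of the curve.
\begin{enumerate}
\item Fix $A,B\in\Z$ with $4A^3+27B^2\neq0$. For squarefree $D$, the equation $y^2=x^3+AD^2x+BD^3$ has $\ll_{A,B}(1.618)^r$ integer solutions.
\item For sixth-power-free $k\ne0$, the equation $y^2=x^3+k$ has $\ll(1.618)^r$ integer solutions.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), let $S$ consist of $\infty$ and the primes dividing $2(4A^3+27B^2)$. In (2), let $S=\{\infty,2,3\}$. At each $p\notin S$ the discriminant has valuation less than $12$, so the equation is minimal, and the reduction is good or additive. Integer solutions therefore give $S$-integral points on a global minimal equation, and Theorem~\ref{thm:general}(1) applies.
\end{proof}

The case $(A,B)=(-1,0)$ is Theorem~\ref{thm:main}. For squarefree $abcd$ we can also lower the base $3.58$ of~\cite[Theorem~2.1]{Chan}, using the substitution given there.

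\begin{theorem}
Let $a,b,c,d$ be positive integers with $D=abcd$ squarefree. The system $aX^2-bY^2=bY^2-cZ^2=d$ has $\ll(1.75)^{\omega(D)}$ solutions in positive integers.
\end{theorem}
\begin{proof}
Distinct solutions give distinct points $(x,y)=(ab^2cY^2,(abc)^2XYZ)$ of $\E_D(\Z)$. Modulo squares, $(x-D,x,x+D)=(ab,ac,bc)$. By $2$-descent these points lie in one coset of $2\E_D(\Q)$, and $\rank\E_D(\Q)\leq2\omega(2D)$. Now use Theorem~\ref{thm:coset} and $1.321^2<1.75$.
\end{proof}

\subsection{The $abc$ conjecture and Vojta's conjecture}\label{sec:vojta}
This subsection is conditional and is not used later. The $abc$ conjecture gives $|\Delta|\leq N_E^{6.01}$ with finitely many exceptions. Theorem~\ref{thm:general}(3) then yields $\#E(\Z)\ll(2.48)^r$ for every minimal equation over $\Q$.

Let $\tilde J$ be the blow-up of $J=\E_1^3$ along $J[2]$. Let $\pi:\tilde J\to V=\tilde J/\{\pm1\}$ be the quotient map, so that $V$ is a smooth projective threefold over $\Q$, and fix an ample divisor $H$ on $V$. Vojta's conjecture for $V$ asserts that, for each $\epsilon>0$, we have $h_{K_V}\leq\epsilon h_H+O_\epsilon(1)$ at all rational points outside a proper closed subset depending on $\epsilon$. The following argument combines fibre powers, as in~\cite{Abramovich}, with heights on blow-ups, as in~\cite{Sil05}.

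\begin{proposition}
The $abc$ conjecture and Vojta's conjecture for $V$ together imply $\#\E_D(\Z)\ll1$.
\end{proposition}
\begin{proof}
By Siegel's theorem we may take $D$ large. Under $(x,y)\mapsto(x/D,y/D^{3/2})$, three integral points with $y\neq0$ give a point $\mathbf P\in J(\Q(\sqrt D))\setminus J[2]$ whose Galois conjugate is $-\mathbf P$. Hence $\pi(\mathbf P)\in V(\Q)$. The $abc$ conjecture gives $\log|x|\ll\log D$ by \cite[Theorem~1.3]{Chan}, so $h_H(\pi(\mathbf P))\ll\log D$.

Let $\mathcal F$ be the exceptional divisor of $\tilde J$. Since $K_{\tilde J}=2\mathcal F$ and $\pi$ is ramified along $\mathcal F$, we have $\pi^*K_V=\mathcal F$. Modulo the prime above an odd $p\mid D$, conjugation is trivial, so $\mathbf P$ reduces to a point of $J[2]$. This prime contributes at least $\frac12\log p$ to $h_{\mathcal F}(\mathbf P)$. Thus $h_{K_V}(\pi(\mathbf P))\geq\frac12\log D-O(1)$.

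Taking $\epsilon$ small, we find that all these $\mathbf P$ lie in a proper closed subset of $J$ independent of $D$. A fixed non-zero polynomial therefore vanishes at all the triples $(x_1/D,x_2/D,x_3/D)$, and its degree bounds the number of values of $x$.
\end{proof}

\section{Local height estimates}
From now on $E$, $S$, $r$ and $s$ are as in the introduction. Implied constants are absolute unless indicated otherwise. We write $h$ for the absolute logarithmic Weil height and normalise $\h(P)=\lim h(x(nP))/n^2$. Each standard absolute value $|\cdot|_v$ of $\Q$ is extended to $\Qbar$ in one fixed way.

Choose $\tau$ in the standard fundamental domain with $E(\C)\cong\C/(\Z+\tau\Z)$, and put
\[w_\infty\coloneqq\frac\pi3\im\tau,\qquad w_p\coloneqq\frac16\ord_p(\Delta)\log p,\qquad W\coloneqq\sum_vw_v.\]
Then $W>0.9$ and $6W=\log|\Delta|+\log^+|j|+O(1)$. From $c_4^3=j\Delta$ and $c_4^3-c_6^2=1728\Delta$ we get $W\asymp h_E$.

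Let $\Phi_p$ be the geometric component group at $p$ and let $c_p$ be the Tamagawa number. Put $e_p\coloneqq c_p^2$ if the reduction is multiplicative, and $e_p\coloneqq\#\Phi_p\leq4$ otherwise. A real even function $f$ on an abelian group is \emph{positive definite} if every finite matrix $(f(P_i-P_j))$ is positive semidefinite.

\begin{lemma}\label{lem:local}
For each place $v$ there are functions $\ell_v:E(\Q)\setminus\{\OO\}\to[0,\infty)$ and $f_v:E(\Q)\to[-w_v,w_v]$, with $f_v(\OO)=w_v$ and $\ell_p(P)=\log^+|x(P)|_p$ for primes $p$, such that:
\begin{enumerate}
\item $\h(P)=\sum_v(\ell_v(P)+f_v(P))+O(1)$ for $P\neq\OO$;
\item $\ell_v(P-Q)\geq\min\{\ell_v(P),\ell_v(Q)\}-\log^+|4|_v$ for distinct $P,Q\neq\OO$;
\item for $0<\epsilon<1$, the set $E(\Q)$ splits into $O(1/\epsilon)$ parts, on each of which $f_v(P-Q)\geq(1-\epsilon)w_v$;
\item $f_p-w_p/e_p$ is positive definite for every prime $p$.
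\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_v$ be twice the N\'eron function of~\cite[Chapter~VI]{Sil94}, so that $\h=\sum_v\lambda_v$. Let
\[\mathbf B(t)\coloneqq\sum_{k\geq1}\frac{\cos2\pi kt}{\pi^2k^2},\]
which equals $t^2-|t|+\frac16$ for $|t|\leq1$.

\emph{The infinite place.} Let $P$ correspond to $z\in\C$, and let $\|z\|$ be the distance from $z$ to $\Z+\tau\Z$. Define
\[\ell_\infty(P)\coloneqq2\log^+(1/\|z\|),\qquad f_\infty(P)\coloneqq6w_\infty\mathbf B(\im z/\im\tau).\]
We claim that $\lambda_\infty=\ell_\infty+f_\infty+O(1)$. By evenness and periodicity we may assume $0\leq\im z\leq\frac12\im\tau$ and $|\operatorname{Re}z|\leq\frac12$. With $q=e^{2\pi i\tau}$ and $u=e^{2\pi iz}$, \cite[Theorem~VI.3.4]{Sil94} reads
\[\lambda_\infty(P)=f_\infty(P)-2\log|1-u|-2\sum_{k\geq1}\log|(1-q^ku)(1-q^k/u)|.\]
The sum is $O(1)$, because $|q|\leq e^{-\pi\sqrt3}$ and $|q|^{1/2}\leq|u|\leq1$. Also $|1-u|\asymp\min\{1,|z|\}\asymp\min\{1,\|z\|\}$. This proves the claim. Property (2) at $\infty$ is the triangle inequality.

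\emph{The finite places.} On a minimal equation we have $\lambda_p=\ell_p+f_p$, where $f_p(P)=w_p-\delta_p(P)\log p$ and $\delta_p(P)$ depends only on the image of $P$ in $\Phi_p$. It is zero on the identity component \cite[Theorem~VI.4.1]{Sil94}. Its other values are the standard ones below; see \cite[Table~2]{CPS} and \cite[\S8]{Shioda}.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
\text{type}&\mathrm I_n&\mathrm{III}&\mathrm{IV}&\mathrm I_0^*&\mathrm{IV}^*&\mathrm{III}^*&\mathrm I_n^*\\\hline
\delta_p&\frac{i(n-i)}n&\frac12&\frac23&1&\frac43&\frac32&1\text{ or }1+\frac n4\\
\ord_p\Delta&n&\geq3&\geq4&\geq6&\geq8&\geq9&\geq n+6
\end{array}\]
For $\mathrm I_n$, the integer $0<i<n$ is the image of $P$ in $\Z/n\Z$. For $\mathrm I_n^*$, the value $1+\frac n4$ is taken exactly where a certain character $\chi$ of $\Phi_p$ of order $2$ equals $-1$. We have now proved (1). Property (2) at $p$ holds because the sets $\{\ell_p\geq a\}\cup\{\OO\}$ are subgroups, by the formal group filtration.

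At $\infty$ and at the multiplicative primes, $f_v$ is $6w_v\mathbf B$ composed with a homomorphism to $\R/\Z$. There (3) follows by cutting $\R/\Z$ into arcs of length at most $\epsilon/6$. At the other primes we split according to the image in $\Phi_p$.

It remains to prove (4), which also gives $|f_p|\leq w_p$. For type $\mathrm I_n$ we have $f_p=6w_p\mathbf B(i/n)$ with $i/n\in c_p^{-1}\Z$. Each term of the Fourier series is positive definite. The terms with $c_p\mid k$ are constant, and their total contribution to $f_p$ is $w_p/c_p^2$.

For additive reduction let $\mathbf 1_0$ be the indicator function of $0\in\Phi_p$. The function $\mathbf 1_0-1/e_p$ is positive definite, being $1/e_p$ times the sum of the non-trivial characters. For type $\mathrm I_n^*$ with $n\geq1$, the table gives
\[\frac{f_p}{\log p}=\frac{\ord_p\Delta-n-6}6+\mathbf 1_0+\frac n6\cdot\frac{1+3\chi}4.\]
Each of the three terms stays positive definite after subtracting a quarter of its value at $0$. For the remaining types, the table shows that $f_p=a+b\mathbf 1_0$ with $a,b\geq0$ and $a+b=w_p$, and (4) follows again.
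\end{proof}

For $P\in E(\Z_S)$ we have $\ell_p(P)=0$ at all $p\notin S$. So by Lemma~\ref{lem:local}(1),
\begin{equation}\label{eq:T}
T(P)\coloneqq W+\sum_{v\in S}\ell_v(P)\asymp h_E+\h(P).
\end{equation}

\section{Spherical codes with a semidefinite error}
Put
\[a_0\coloneqq\frac1{\sqrt3}-\frac12,\qquad\gamma\coloneqq\frac{(1+a_0)^{1+a_0}}{a_0^{a_0}}=1.32080\ldots.\]

\begin{lemma}\label{lem:packing}
Fix $\gamma'>\gamma$, $\rho\geq1$ and $M\geq0$. Let $x_1,\dots,x_N\in\R^r$, not necessarily distinct, satisfy $|x_i|\leq\rho$ and
\[|x_i-x_j|^2\geq1+K_{ij}\qquad(i\neq j),\]
where $(K_{ij})$ is a real positive semidefinite matrix with $K_{ii}\leq M$. Then $N\ll_{\gamma',\rho,M}(\gamma'\rho)^r$.
\end{lemma}

The entries $K_{ij}$ may be negative, so the lemma cannot simply be read off from a bound for spherical codes. We follow the spectral form of the argument of~\cite{KL}, as in~\cite{BN}, and then average as in~\cite{CohnZhao}. We have not tried to adapt the recent refinements of~\cite{KL} discussed in~\cite{Salmon}. By embedding $\R^r$ in a larger space, we may assume that $r$ is large in terms of $\gamma'$.

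\subsection{The unit ball}
Suppose $\rho=1$. Put $n=r+1$, lift $x_i$ to the unit vector $u_i=(x_i,\sqrt{1-|x_i|^2})\in\R^n$, and let $t_{ij}=\langle u_i,u_j\rangle$. Lifting does not decrease distances, so
\begin{equation}\label{eq:offdiag}
t_{ij}-\tfrac12+\tfrac12K_{ij}\leq0\qquad(i\neq j).
\end{equation}

Let $p_0=1,p_1,\dots$ be the orthonormal Gegenbauer polynomials for the probability measure $\mu$ proportional to $(1-t^2)^{(n-3)/2}dt$ on $[-1,1]$. They satisfy
\[tp_k=b_{k+1}p_{k+1}+b_kp_{k-1},\qquad b_k=\sqrt{\frac{k(k+n-3)}{(2k+n-2)(2k+n-4)}}.\]
The number $p_k(1)^2$ is the dimension of the space of spherical harmonics of degree $k$, so it is at most $\binom{n+k}n$. Let $\mathcal C$ be the cone of non-negative combinations of the $p_k$. By Schoenberg's theorem~\cite{Schoenberg}, $\mathcal C$ consists of the polynomials $f$ for which $f(\langle u,u'\rangle)$ is a positive semidefinite kernel on the unit sphere. By Schur's product theorem, $\mathcal C$ is closed under multiplication. Separating the coefficient of $p_0$ gives
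\[\sum_{i,j}f(t_{ij})\geq N^2\int f\,d\mu\geq0\qquad(f\in\mathcal C).\]

Fix $a>a_0$ with $(1+a)^{1+a}a^{-a}<\gamma'$. The function $b(a)=\sqrt{a(1+a)}/(1+2a)$ is increasing, and $b(a_0)=\frac14$. So we can fix $\delta>0$ and an integer $J\geq3$ with $2b(a)\cos(\pi/J)>\frac12+\delta$. Put
\[m=\lfloor an\rfloor,\qquad\nu_k=\sin\frac{\pi k}J,\qquad q=\sum_{k=1}^{J-1}\nu_kp_{m+k}\in\mathcal C.\]
For $1\leq k<J$, the coefficient of $p_{m+k}$ in $tq$ is $b_{m+k}\nu_{k-1}+b_{m+k+1}\nu_{k+1}$. As $n\to\infty$ this tends to $2b(a)\cos(\pi/J)\nu_k$. All other coefficients of $tq$ are non-negative. Hence $(t-\frac12-\delta)q\in\mathcal C$ for large $n$, and so $(t-\frac12-\delta)q^2\in\mathcal C$.

The matrices $(K_{ij})$ and $(q(t_{ij})^2)$ are both positive semidefinite, so $\sum_{i,j}K_{ij}q(t_{ij})^2\geq0$. Using $\int q^2d\mu=J/2$ on the left and~\eqref{eq:offdiag} on the right, we get
\[\frac{\delta J}2N^2\leq\sum_{i,j}\left(t_{ij}-\tfrac12+\tfrac12K_{ij}\right)q(t_{ij})^2\leq\frac{1+M}2Nq(1)^2.\]
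By Stirling's formula, $q(1)^2\leq J^2\binom{n+m+J}n\ll_{\gamma'}(\gamma')^r$. This settles the case $\rho=1$.

\subsection{Larger balls}
Suppose $\rho>1$. Lift the $x_i$ in the same way to vectors $u_i\in\R^n$ of length $\rho$. Let $\Omega$ be the ball of radius $\kappa=\sqrt{\rho^2-1}$ about the origin. The intersection of $\Omega$ with the unit ball about $u_i$ contains the $(n-1)$-dimensional disc of radius $\kappa/\rho$ that is centred at $(\kappa/\rho)^2u_i$ and orthogonal to $u_i$. It also contains the point $(\kappa/\rho)u_i$, and hence the cone spanned by this point and the disc. If $V_n$ denotes the volume of the unit ball, then $V_n\leq2V_{n-1}$, so the cone fills a proportion
\[\frac{V_{n-1}(\kappa/\rho)^{n-1}(\kappa-\kappa^2/\rho)}{nV_n\kappa^n}\gg_\rho\frac{\rho^{-n}}n\]
of $\Omega$. Averaging over centres in $\Omega$, we find a unit ball containing $u_i$ for $\gg_\rho N\rho^{-n}/n$ indices $i$. Apply the case $\rho=1$ to these indices, with a base strictly between $\gamma$ and $\gamma'$. This proves Lemma~\ref{lem:packing}.

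\section{Repulsion between points of comparable height}
In this section we bound the size of
\[\A(X)\coloneqq\{P\in E(\Z_S):X\leq T(P)\leq2X\}.\]
We first sort the points in the manner of~\cite[\S3]{HV}, but only at the places of $S$.

\begin{lemma}\label{lem:classes}
There is an absolute constant $c$ such that the following holds for $0<\epsilon<\frac12$. If $X\leq1/\epsilon$, then $\#\A(X)\ll_\epsilon1$. Otherwise $\A(X)$ splits into at most $C(\epsilon)^s$ classes, and for each class there is a number $a\geq0$ such that the function
\[F\coloneqq a+\sum_{v\in S}w_v+\sum_{p\notin S}f_p\]
satisfies
\begin{equation}\label{eq:classes}
\h(P)\leq F(P)+c\epsilon F(\OO),\qquad\h(P-Q)\geq F(P-Q)-c\epsilon F(\OO)
\end{equation}
for all $P$ in the class and all $Q\neq P$ in the class.
\end{lemma}
\begin{proof}
If $X\leq1/\epsilon$ and $P\in\A(X)$, then $h_E$ and $\h(P)$ are $O(1/\epsilon)$ by~\eqref{eq:T}. This leaves finitely many curves, with finitely many points on each.

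Suppose $X>1/\epsilon$. For each $v\in S$, record the part of Lemma~\ref{lem:local}(3) containing $P$, and the integer $k_v=\lfloor s\ell_v(P)/(\epsilon X)\rfloor$. The $k_v$ are non-negative with sum at most $2s/\epsilon$, so there are at most $2^{s+2s/\epsilon}$ possible tuples. These data define the classes. Put $a=\epsilon X\sum_vk_v/s$. Then $F(\OO)=W+a\geq X/2$, so $1$, $\epsilon X$ and $\epsilon W$ are all at most $2\epsilon F(\OO)$.

We have $\sum_{v\in S}\ell_v(P)\leq a+\epsilon X$ and $f_v\leq w_v$, so Lemma~\ref{lem:local}(1) gives $\h(P)\leq F(P)+\epsilon X+O(1)$. Parts (1)--(3) of that lemma, together with $\ell_p\geq0$ for $p\notin S$, give $\h(P-Q)\geq F(P-Q)-\epsilon W-O(1)$.
\end{proof}

The next lemma handles all the primes outside $S$ at once. It is a form of the argument behind the Johnson bound in coding theory.

\begin{lemma}\label{lem:split}
Let $\sigma\geq1$. Let $\phi$ be a function on $E(\Q)$ such that $\phi(\OO)=1$ and $\phi-\sigma^{-2}$ is positive definite. Put
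\[g(P)\coloneqq\frac{\phi(P)+\sigma^{-1}}{\sqrt{2+2\sigma^{-1}}},\qquad K(P,Q)\coloneqq\phi(P-Q)-g(P)g(Q).\]
Then $K$ is a positive semidefinite kernel, and
\[K(P,P)\leq1,\qquad g(P)\leq1,\qquad\phi(P)\leq\tfrac{1+\sigma}2g(P)^2.\]
\end{lemma}
\begin{proof}
On a finite set of points containing $\OO$, choose vectors $\xi_P$ with Gram matrix $(\phi(P-Q)-\sigma^{-2})$. The vectors $\eta_P=(\sigma^{-1},\xi_P)$ have length $1$ and Gram matrix $(\phi(P-Q))$. The vector $(1,0)+\eta_\OO$ has squared length $2+2\sigma^{-1}$. If $\mathbf e$ is the unit vector in its direction, then $g(P)=\langle\eta_P,\mathbf e\rangle$. Hence $K$ is the Gram matrix of the projections of the $\eta_P$ to $\mathbf e^\perp$. The last inequality follows from $(\phi+\sigma^{-1})^2\geq4\phi\sigma^{-1}$.
\end{proof}

\begin{proposition}\label{prop:onescale}
Let $X>0$.
\begin{enumerate}
\item Suppose that $\sigma\geq1$ satisfies
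\begin{equation}\label{eq:sigma}
\sum_{v\in S}w_v+\sum_{p\notin S}\frac{w_p}{e_p}\geq\frac W{\sigma^2}.
\end{equation}
Then $\#\A(X)\leq C(\sigma)^s\big(1.3209\sqrt{(1+\sigma)/2}\big)^r$.
\item A subset of $\A(X)$ whose points have a common image in $\Phi_p$ for each $p\notin S$ has at most $C^s(1.3209)^r$ elements, where $C$ is absolute.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take $\epsilon$ small in terms of $\sigma$. It is enough to treat one class from Lemma~\ref{lem:classes}. Put $\phi=F/F(\OO)$. By Lemma~\ref{lem:local}(4), $F$ is the sum of a positive definite function and the constant
\[a+\sum_{v\in S}w_v+\sum_{p\notin S}\frac{w_p}{e_p}\geq\frac{a+W}{\sigma^2}=\frac{F(\OO)}{\sigma^2}.\]
So Lemma~\ref{lem:split} applies to $\phi$. Since $\h\geq0$, \eqref{eq:classes} gives $\phi(P)\geq-c\epsilon$ on the class, and hence $1/(3\sigma)\leq g(P)\leq1$. Split the class into $O(1/\epsilon)$ subsets, on each of which $g_0\leq g\leq g_0+\epsilon$ for some $g_0\geq1/(3\sigma)$.

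Fix one subset and put $d=g_0^2-c\epsilon\geq1/(10\sigma^2)$. Give $E(\Q)\otimes\R\cong\R^r$ the Euclidean norm with $|P|^2=\h(P)/(dF(\OO))$. For distinct $P,Q$ in the subset, \eqref{eq:classes} and Lemma~\ref{lem:split} give
\[|P-Q|^2\geq1+\frac{K(P,Q)}d\]
and
\[|P|^2\leq\frac{\frac{1+\sigma}2(g_0+\epsilon)^2+c\epsilon}{g_0^2-c\epsilon}=\frac{1+\sigma}2+O_\sigma(\epsilon).\]
Now apply Lemma~\ref{lem:packing} with $\gamma'=1.32085$, $\rho=1.00001\sqrt{(1+\sigma)/2}$ and $M=10\sigma^2$. That lemma allows repeated vectors, so torsion needs no separate treatment.

(2) Within one class we now have $F(P-Q)=F(\OO)\geq F(P)$. Thus $\h(P)\leq(1+c\epsilon)F(\OO)$ and $\h(P-Q)\geq(1-c\epsilon)F(\OO)$. For a small absolute $\epsilon$, rescale and apply Lemma~\ref{lem:packing} with $\gamma'=1.32085$, $\rho=1.00001$ and $K=0$.
\end{proof}

\section{From large integral points to Diophantine approximations}\label{sec:approx}
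In this section and Section~\ref{sec:count}, $x$ denotes the coordinate on the model $y^2=x^3+Ax+B$ of $E$ with $A=-27c_4$ and $B=-54c_6$. Points of $E(\Z_S)$ remain $S$-integral on this model. By~\cite[Theorem~1.1]{Sil90},
\begin{equation}\label{eq:diff}
h(x(U))=\h(U)+O(h_E)\qquad(U\in E(\Qbar)\setminus\{\OO\}).
\end{equation}
Write $\hh(P)\coloneqq h_E+\h(P)$.

\begin{lemma}\label{lem:approx}
There is an absolute constant $\eta>0$ with the following property. Suppose that $P=3Q+R\in E(\Z_S)$, where $Q,R\in E(\Q)$, $2R\neq\OO$ and $\hh(R)\leq\eta\h(P)$. Put $\beta=x(Q)$. Then $h(\beta)\asymp\hh(P)$, and for $v\in S$ there are numbers $\alpha_v\in\{x(U):3U=R\}$, different from $\beta$, such that
\[h(\alpha_v)\ll\hh(R),\qquad\sum_{v\in S}\log^+\frac1{|\beta-\alpha_v|_v}\geq4h(\beta).\]
\end{lemma}
\begin{proof}
The triangle inequality gives $9\h(Q)=(1+O(\sqrt\eta))\h(P)$. In particular $3Q\notin\{\OO,\pm R\}$ when $\eta$ is small. By~\eqref{eq:diff},
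\begin{equation}\label{eq:hbeta}
h(\beta)=\left(\tfrac19+O(\sqrt\eta)\right)\h(P).
\end{equation}

Write $x\circ[3]=\phi_3/\psi_3^2$, where $\phi_3$ is monic of degree $9$ and $\psi_3^2$ has degree $8$. Put $\xi=x(R)$ and $\Psi=\phi_3-\xi\psi_3^2$. The nine numbers $x(U)$ with $3U=R$ are distinct because $2R\neq\OO$, so they are exactly the roots of $\Psi$. None of them equals $\beta$, and by~\eqref{eq:diff} each has height $\ll\hh(R)$. The discriminant $\delta$ of $\Psi$ is non-zero and is a fixed integer polynomial in $A,B,\xi$. Hence the numbers
\[M_v\coloneqq\max\{1,|2|_v,|A|_v,|B|_v,|\xi|_v,|\delta|_v^{-1}\}\]
satisfy $\sum_v\log M_v\ll\hh(R)$.

Fix $v\in S$ and drop it from $|\cdot|_v$. Write $Y\preceq Z$ for $Y\leq M_v^{O(1)}Z$. Since $M_\infty\geq2$, this notation absorbs the constants that come from the archimedean triangle inequality. With $\xi'=x(3Q)$, the addition law shows that $x(P)$ is a root of
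\[(\xi-\xi')^2X^2-2\big((\xi\xi'+A)(\xi+\xi')+2B\big)X+(\xi\xi'-A)^2-4B(\xi+\xi').\]
Multiplying by $\psi_3(\beta)^4$ gives $\Psi(\beta)^2x(P)^2+g_1(\beta)x(P)+g_2(\beta)=0$. Here $g_1$ and $g_2$ have degree at most $18$, and their coefficients are fixed integer polynomials in $A,B,\xi$. It follows that
\begin{equation}\label{eq:upper}
|\Psi(\beta)|^2\max\{1,|x(P)|\}\preceq\max\{1,|\beta|\}^{18},
\end{equation}
the case $|x(P)|\leq1$ being trivial.

As $\Psi$ is monic, its roots have absolute value $\preceq1$. The product of their squared differences is $\delta$, so any two distinct roots are at distance $\succeq1$. Let $\alpha_v$ be a root nearest to $\beta$. Every other root $\alpha$ then satisfies $|\beta-\alpha|\succeq|\alpha-\alpha_v|\succeq1$. Moreover $\max\{1,|\beta-\alpha|\}\succeq\max\{1,|\beta|\}$ for all nine roots. Therefore
\[|\Psi(\beta)|\succeq\max\{1,|\beta|\}^9\min\{1,|\beta-\alpha_v|\}.\]
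Comparing this with~\eqref{eq:upper}, we obtain
\[\log^+\frac1{|\beta-\alpha_v|_v}\geq\frac12\log^+|x(P)|_v-O(\log M_v).\]
Since $x(P)$ is an $S$-integer, the sum over $v\in S$ is at least
\[\tfrac12h(x(P))-O(\hh(R))\geq\left(\tfrac12-O(\eta)\right)\h(P).\]
By~\eqref{eq:hbeta} this exceeds $4h(\beta)$ when $\eta$ is small.
\end{proof}

\section{Roth's theorem with moving targets}
The method of this section is classical; compare \cite{BvdP,Vojta} and \cite[Chapter~6]{BG}. We give the proof because we need to know how the result depends on the degree of the field and on $S$.

\begin{theorem}\label{thm:roth}
Let $L\subset\Qbar$ be a number field of degree at most $d$. Put $n=\lceil50\log(2ds)\rceil$ and $\zeta=(10n)^{-3n}$. Let $\B$ be the set of $\beta\in\Q$ for which there exist $\alpha_v\in L\setminus\{\beta\}$, $v\in S$, with
\[1+\max_{v\in S}h(\alpha_v)\leq\zeta h(\beta),\qquad\sum_{v\in S}\log^+\frac1{|\beta-\alpha_v|_v}\geq4h(\beta).\]
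Then $h(\B)$ is covered by at most $16^sn$ intervals of the form $[Y,61n^2Y]$.
\end{theorem}

For each $\beta\in\B$, rounding down gives numbers $\theta_v\in\frac1s\Z_{\geq0}$ with
\[\sum_{v\in S}\theta_v=3,\qquad\log^+\frac1{|\beta-\alpha_v|_v}\geq\theta_vh(\beta).\]
There are $\binom{4s-1}{s-1}\leq16^s$ possible tuples $(\theta_v)$. Suppose that the theorem is false. Choosing elements greedily in order of height, we find $\beta_1,\dots,\beta_n\in\B$ with a common tuple, whose heights $h_i=h(\beta_i)$ satisfy $h_{i+1}\geq61n^2h_i$. Let $\alpha_{iv}$ be their targets. Write $\bbeta=(\beta_i)_i$ and $\balpha_v=(\alpha_{iv})_i$, and set $\theta_v=0$ for $v\notin S$.

For a large parameter $N$, put $d_i=\lceil N/h_i\rceil$, $|\mathbf d|=\sum_id_i$ and
\[\Sigma\coloneqq\sum_id_i\Big(1+\max_{v\in S}h(\alpha_{iv})\Big)\leq2\zeta nN.\]
For a non-zero polynomial $F$ in $n$ variables, let $\|F\|$ be the largest absolute value of a coefficient. With $\partial_{\mathbf k}=\prod_i\frac1{k_i!}(\partial/\partial x_i)^{k_i}$, let $\ind(F;\mathbf z)$ be the least value of $\sum_ik_i/d_i$ for which $\partial_{\mathbf k}F(\mathbf z)\neq0$.

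\subsection{An auxiliary polynomial}
We use Siegel's lemma in the following form.

\begin{lemma}[Bombieri--Vaaler; see {\cite[Theorem~2.9.19]{BG}}]
Consider $m$ homogeneous linear equations over $L$ in $u\geq2dm$ unknowns, whose coefficient vectors have absolute multiplicative Weil height at most $H$. They have a non-zero solution in $\Z^u$ with entries of absolute value at most $\sqrt u\,H$.
\end{lemma}

A polynomial with partial degrees at most $d_i$ has $u=\prod_i(d_i+1)\leq2^{|\mathbf d|}$ coefficients. By Hoeffding's inequality, at most $e^{-n/50}u\leq u/(2ds)$ of the indices with $0\leq k_i\leq d_i$ satisfy $\sum_ik_i/d_i\leq2n/5$. For these $\mathbf k$ and each $v\in S$, impose the equation $\partial_{\mathbf k}F(\balpha_v)=0$. Its logarithmic height is at most $\sum_id_i(\log2+h(\alpha_{iv}))$. We obtain a non-zero $F\in\Z[x_1,\dots,x_n]$ with
\[\log\|F\|\leq2\Sigma,\qquad\ind(F;\balpha_v)\geq\tfrac25n\quad(v\in S).\]

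\subsection{Non-vanishing}
The original form of Roth's lemma would cost a factor exponential in $n$, so we use Evertse's improvement. The following is a special case.

\begin{lemma}[{\cite[Theorem~3]{Evertse}}]
Let $n\geq2$ and $0<\varepsilon\leq n$. Let $F\in\Z[x_1,\dots,x_n]$ be non-zero with partial degrees at most $d_i$, and let $\|F\|_2$ be the Euclidean norm of its coefficients. Suppose that $d_i/d_{i+1}\geq2n^3/\varepsilon$ for $i<n$, and that
\[d_ih(\beta_i)>(3n^3/\varepsilon)^n\big(|\mathbf d|+\log\|F\|_2\big)\qquad(1\leq i\leq n).\]
Then $\ind(F;\bbeta)<\varepsilon$.
\end{lemma}

Take $\varepsilon=n/30$. For large $N$ we have $d_i/d_{i+1}\geq60n^2$. Also $|\mathbf d|+\log\|F\|_2\leq4\Sigma\leq8\zeta nN$, while $d_ih_i\geq N$ and $8\zeta n(90n^2)^n<1$. So the lemma applies, and some derivative $G=\partial_{\mathbf k}F\in\Z[x_1,\dots,x_n]$ satisfies
\[G(\bbeta)\neq0,\qquad\|G\|\leq2^{|\mathbf d|}e^{2\Sigma},\qquad\ind(G;\balpha_v)\geq\tfrac{11}{30}n\quad(v\in S).\]

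\subsection{The product formula}
We claim that at every place $v$,
\begin{equation}\label{eq:localG}
\log|G(\bbeta)|_v\leq\sum_id_i\log^+|\beta_i|_v-\tfrac{11}{30}\theta_vnN+\begin{cases}6\Sigma&\text{if }v=\infty,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $\theta_v=0$, this is the triangle inequality. If $\theta_v>0$, expand
\[G(\bbeta)=\sum_{\mathbf k}\partial_{\mathbf k}G(\balpha_v)\prod_i(\beta_i-\alpha_{iv})^{k_i}.\]
Since $h_i\geq N/d_i$, in each non-zero term we have
\[\prod_i|\beta_i-\alpha_{iv}|_v^{k_i}\leq\exp\Big(-\theta_v\sum_ik_ih_i\Big)\leq\exp\left(-\tfrac{11}{30}\theta_vnN\right).\]
Note that $|\beta_i-\alpha_{iv}|_v<1$. At a finite place this gives $\log^+|\alpha_{iv}|_v=\log^+|\beta_i|_v$, and~\eqref{eq:localG} follows. At $\infty$ it gives $\log^+|\alpha_{iv}|\leq\log^+|\beta_i|+\log2$, so
\[|\partial_{\mathbf k}G(\balpha_v)|\leq8^{|\mathbf d|}\|G\|\prod_i\max\{1,|\beta_i|\}^{d_i}.\]
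There are at most $2^{|\mathbf d|}$ terms, and $16^{|\mathbf d|}\|G\|\leq e^{6\Sigma}$. This proves the claim.

Summing~\eqref{eq:localG} over all places, we get
\[0\leq nN+\sum_ih_i-\tfrac{11}{10}nN+12\zeta nN.\]
This is false for large $N$, and Theorem~\ref{thm:roth} is proved.

\section{Counting the points}\label{sec:count}

\subsection{Proof of Theorem~\ref{thm:scales}}
Let $L$ be the field generated by the coordinates of all $U\in E(\Qbar)$ with $3U\in E(\Q)$. It is obtained from $\Q(E[3])$ by trisecting representatives of at most $r+2$ generators of $E(\Q)/3E(\Q)$. Hence its degree is at most $d=48\cdot9^{r+2}$. Take $n$, $\zeta$ and $\B$ as in Theorem~\ref{thm:roth}, so that $r+2\leq n\ll r+s$.

Torsion points have $\hh=h_E$ and need just one interval. Let $\mathcal P$ be the set of non-torsion points in $E(\Z_S)$, which we may assume is non-empty. Choose $G_1\in\mathcal P$ of least height. Given $G_1,\dots,G_j$, put $\Gamma_j=\langle G_1,\dots,G_j\rangle+3E(\Q)$, and choose $G_{j+1}$ of least height in $\mathcal P\setminus\Gamma_j$ if this set is non-empty. The process yields at most $r+3$ points, and their heights are non-decreasing.

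Let $P\in\mathcal P$, and let $j\geq1$ be least with $P\in\Gamma_j$. Then $\hh(P)\geq\hh(G_j)$. We can write $P=3Q+R$ with $Q\in E(\Q)$ and $R=\sum_{i\leq j}m_iG_i$, where $m_i\in\{0,\pm1\}$. If $2R=\OO$, replace $(Q,R)$ by $(Q-G_1,R+3G_1)$. In either case
\[2R\neq\OO,\qquad\hh(R)\leq(r+6)^2\hh(G_j).\]
Put $\Lambda=C_1(r+6)^2/\zeta$, where $C_1$ is a large absolute constant.

The intervals $[\hh(G_j),\Lambda\hh(G_j)]$ are covered by $\ll(r+3)\log\Lambda\ll(r+2)n\log n$ dyadic intervals in total. So suppose that $\hh(P)>\Lambda\hh(G_j)$. Then $\h(P)\geq\frac12\hh(P)$ and $\hh(R)\leq2\zeta\h(P)/C_1$, so Lemma~\ref{lem:approx} applies. Its targets lie in $L$ and satisfy
\[1+h(\alpha_v)\ll\hh(R)\ll\zeta h(x(Q))/C_1.\]
For $C_1$ large this shows that $x(Q)\in\B$. Since $\hh(P)\asymp h(x(Q))$, Theorem~\ref{thm:roth} covers these values of $\hh(P)$ by $\ll16^sn\log n$ dyadic intervals. Altogether we have used $\ll(r+16^s)n\log n$ intervals, which proves the theorem.

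\subsection{Proof of Theorem~\ref{thm:general}}
By Theorem~\ref{thm:scales} and~\eqref{eq:T}, the set $E(\Z_S)$ is covered by $\ll C^s(r+2)^3$ sets $\A(X)$. So whenever~\eqref{eq:sigma} holds, Proposition~\ref{prop:onescale}(1) gives
\[\#E(\Z_S)\leq C_\sigma^s\left(1.321\sqrt{\frac{1+\sigma}2}\right)^r.\]

In case (1), every multiplicative prime $p\notin S$ has $c_p\leq2$. Thus $e_p\leq4$ for all $p\notin S$, and~\eqref{eq:sigma} holds with $\sigma=2$. The base is $1.321\sqrt{3/2}=1.6178\ldots$. As explained after Theorem~\ref{thm:twists}, this also proves Theorem~\ref{thm:main}.

In case (2), we have $e_p=1$ for all $p\notin S$, and we take $\sigma=1$.

In case (3), we may add $2$ and $3$ to $S$. Write $m_p=\ord_p\Delta$ and $n_p=\ord_pN_E$, so that $n_p\leq m_p$. Every bad prime $p\notin S$ satisfies $e_p\leq(m_p/n_p)^2$. For multiplicative reduction this says $c_p\leq m_p$. For additive reduction with $k$ irreducible components, we have $n_p=2$ and $m_p=k+1$, and $e_p\leq k\leq(k+1)^2/4$. By the Cauchy--Schwarz inequality, the left side of~\eqref{eq:sigma} is therefore at least
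\[w_\infty+\frac16\sum_{p\mid\Delta}\frac{n_p^2}{m_p}\log p\geq w_\infty+\frac{(\log N_E)^2}{6\log|\Delta|}\geq\frac W{\sigma^2}.\]
Finally, $1.321/\sqrt2<0.935$.

\subsection{Proof of Theorem~\ref{thm:coset}}
Take $S=\{\infty,2\}$. The equation of $\E_D$ is minimal at every odd prime, and its reduction there is good or of type $\mathrm I_0^*$. Hence $\Phi_p$ is killed by $2$ for all $p\notin S$, and the points in one coset of $2\E_D(\Q)$ have a common image in $\Phi_p$. By Theorem~\ref{thm:scales}, \eqref{eq:T} and Proposition~\ref{prop:onescale}(2), the coset contains $\ll(r+2)^3(1.3209)^r\ll(1.321)^r$ integral points.

\end{document}
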